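\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ee}{\underline{e}}

\begin{document}

\title{Galois action on special theta values via elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta_\chi$ be the theta series of a Dirichlet character of odd
conductor. Bengoechea used Shimura's reciprocity law to find the Galois
conjugates of the value $\theta_\chi(i)$, normalised by the Dedekind eta
function. We obtain them instead from the fact that an elliptic function is
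determined by its divisor and one value. This gives a short proof of her
theorem on Galois orbits, with a necessary correction when the order of $\chi$
is divisible by $4$. We deduce that $\theta_\chi(i)\neq0$ for every
non-quadratic $\chi$ of prime conductor $p=2l+1$ with $l$ prime, without
assuming that $p$ is large.
\end{abstract}

\maketitle

\section{Introduction}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification:
11G15, 11F27, 14K25.\\ Key words: theta values, elliptic functions, division
points, Galois orbits.}}

Let $\chi$ be a Dirichlet character modulo $N$ of order $m$, and write
$v=\chi(-1)=(-1)^\epsilon$ with $\epsilon\in\{0,1\}$. With the notation
$\ee(z)=e^{2\pi iz}$, its theta series is
$$
\theta_\chi(\tau)=\sum_{r\in\Z}r^\epsilon\,\chi(r)\,\ee(r^2\tau/2N)
\qquad(\mathrm{Im}\,\tau>0).
$$
For primitive $\chi$ one has $\theta_\chi(i)=W(\chi)\,\theta_{\bar\chi}(i)$,
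where the root number $W(\chi)$ is the Gauss sum of $\chi$ divided by
$i^\epsilon\sqrt N$. Thus a rapidly convergent series determines $W(\chi)$,
provided that its sum is not zero.

For prime conductor $p$, the number of $\chi$ with $\theta_\chi(i)\neq0$ was
shown to be $\gg p/\log p$ by Louboutin \cite{Lo} for odd characters and by
Louboutin and Munsch \cite{LM} for even ones; the second bound is improved in
\cite{BMT}. Cohen and Zagier \cite{CZ} found vanishing values for the conductors
$300$ and $600$. They also made experiments on the algebraic numbers
$$
A_\chi=\frac{\theta_\chi(i)}{\eta(i)^{1+2\epsilon}},\qquad
B_\chi=A_\chi A_{\bar\chi}=|A_\chi|^2,
$$
where $\eta(\tau)=\ee(\tau/24)\prod_{k\geq1}(1-\ee(k\tau))$. These suggested
that, for $N=p$, a power of $A_\chi$ lies in $\Q(j(ip),\zeta_m)$, with
$\zeta_m=\ee(1/m)$, and that one conjugates it by conjugating $\chi$.

Bengoechea \cite{Be}, who writes $A_\chi(iN)$ and $B_\chi(iN)$ for these numbers,
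determined the Galois action for odd $N$ and described the orbits for prime $N$
\cite[Theorem 4.2]{Be}. She derives the transformation law of the partial theta
series by means of Gauss sums, compares it with Meyer's formula for the
multiplier of $\eta$, and applies Shimura's reciprocity law at level $24mN^2$.
Transitivity then comes from Dirichlet's theorem on primes in progressions. We
know of no other proof.

The proof given here needs none of these tools. Up to a factor common to all
characters of the same parity, $A_\chi$ is a linear combination of values or
derivatives at the origin of $N$ functions on the curve $y^2=4x^3-x$. Each
function is determined by its divisor and by a torsion point at which it equals
$1$, so one sees at once how Galois permutes them. The square of the common
factor is a product of division values. Besides the basic theory of $\wp$, $j$
and the discriminant, we quote only Jacobi's triple product and, for
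transitivity, the fact that the ring class field of conductor $p$ is unramified
outside $p$.

The ingredients are classical. Treating theta functions algebraically, through
divisors and torsion points, is the point of view of Mumford \cite{Mu66} and
V\'elu \cite{Ve}. The product of division values is a form of Jacobi's formula
for the multiplier of a transformation of odd degree \cite{Ja}. The Galois theory
of the division points of our curve goes back to Abel; see \cite{CH}.

One case of \cite[Theorem 4.2]{Be} is false as stated (we refer throughout to the
arXiv version). When $4\mid m$, the powers of the $A_\chi$ considered there form
two complex conjugate orbits rather than one, unless they vanish; a
counterexample is $p=5$, $m=4$ (Remark \ref{rk:sharp}). Theorem \ref{thm:orbits}
makes this correction and contains all the other cases unchanged. We also remove
the hypothesis that $p$ is large from the non-vanishing result
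\cite[Theorem 4.7]{Be}.

\section{Elliptic functions}

From here on $N$ is odd. We put
$\vartheta(z,\tau)=\sum_{r\in\Z}\ee(r^2\tau/2+rz)$ and
$\theta(\tau)=\vartheta(0,\tau)$. Jacobi's triple product
\cite[Chapter I, \S14]{Mu83} reads
$$
\vartheta(z,\tau)=\prod_{k\geq1}(1-t^{2k})(1-t^{2k-1}w)(1-t^{2k-1}/w),
\qquad t=-e^{\pi i\tau},\quad w=\ee(z).
$$
It shows that the zeros of $\vartheta(\cdot,\tau)$ are simple and form the coset
$\frac{1+\tau}2+\Z+\tau\Z$, and that
\begin{equation}\label{eq:gauss}
\theta(\tau)=\prod_{k\geq1}\phi(t^k),\qquad\text{where }\phi(X)=\frac{1-X}{1+X}.
\end{equation}
In particular $\theta(i)=|\eta(\frac{1+i}2)|^2/\eta(i)$. The
$\mathrm{SL}_2(\Z)$-invariant function $\mathrm{Im}(\tau)|\eta(\tau)|^4$ has the
same value at $i$ and at $\frac{1+i}2$, so $\theta(i)^2=2\eta(i)^2$. We set
$$
\Omega=2\pi\eta(i)^2=\pi\theta(i)^2,\qquad \rho=\theta(iN)/\eta(i)>0.
$$

For the lattice $\Z[i]$ the invariant $g_3$ is zero, and $g_2$ is real with
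$g_2^3=(2\pi)^{12}\eta(i)^{24}$. Hence $g_2=\Omega^4$, and the functions
$x=\wp/\Omega^2$, $y=\wp'/\Omega^3$ identify $\CC/\Z[i]$ with
$$
E:\ y^2=4x^3-x.
$$
Multiplication by $i$ becomes $(x,y)\mapsto(-x,iy)$. The derivation
$D=\Omega^{-1}d/dz$ is defined over $\Q$, since $Dx=y$ and $Dy=6x^2-\frac12$. On
$E$ we consider the points and the subgroup
$$
P=\frac{1+i}2,\qquad Q=-\frac iN,\qquad C=\Big\langle\frac1N\Big\rangle.
$$
Since $iP=P$, the coordinates of $P$ are $(0,0)$.

For $h\in\Z/N\Z$ we define
$$
\Theta_h(z)=\sum_{r\equiv h\ (\mathrm{mod}\ N)}e^{-\pi r^2/N}\,\ee(rz),\qquad
f_h=\Theta_h/\Theta_0.
$$
As $\Theta_0(0)=\theta(iN)$ and $\Theta_0'(0)=0$, the definition of $A_\chi$
becomes
\begin{equation}\label{eq:A}
A_\chi=i^{-\epsilon}\rho\sum_{h\bmod N}\chi(h)\,(D^\epsilon f_h)(0).
\end{equation}
The next two propositions describe $f_h$ and $\rho^2$ algebraically. Note that
every class $h$ can be written as $2k$.

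\begin{prop}\label{prop:f}
The function $f_{2k}$ is the unique rational function on $E$ such that
$$
\mathrm{div}(f_{2k})=\sum_{c\in C}\big([P+2kQ+c]-[P+c]\big),\qquad f_{2k}(kQ)=1.
$$
\end{prop}

\begin{proof}
Each $\Theta_h$ has period $1$, and shifting $r$ by $N$ gives
$\Theta_h(z+i)=e^{\pi N}\ee(-Nz)\Theta_h(z)$. So $f_h$ is a function on $E$. We
have
$$
\Theta_h(z)=e^{-\pi h^2/N}\,\ee(hz)\,\vartheta(Nz+ih,iN).
$$
Therefore the zeros of $\Theta_h$ on $E$ are simple and form the coset
$\frac1{2N}+\frac i2+hQ+C$, which is $P+hQ+C$ because $N$ is odd. At $z=-ik/N$
the general term of $\Theta_h$ is $e^{-\pi r(r-2k)/N}$. It is positive and
invariant under $r\mapsto2k-r$, which exchanges the classes of $2k$ and $0$.
Hence $f_{2k}(kQ)=1$. Uniqueness holds because functions with the same divisor
are proportional.
\end{proof}

\begin{prop}[Jacobi]\label{prop:rho}
Let $F=-2x/y$. Then
$$
\prod_{c\in C\setminus\{0\}}F(c)=(-1)^{\frac{N-1}2}\,\frac N2\,\rho^2.
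$$
\end{prop}

\begin{proof}
With $t=-e^{-\pi}=\ee(\frac{1+i}2)$ and $w=\ee(z)$, we claim that
\begin{equation}\label{eq:F}
F(z)=i\phi(w)\prod_{k\geq1}\phi(t^kw)\,\phi(t^k/w).
\end{equation}
Replacing $w$ by $tw$ multiplies the right-hand side by $\phi(1/w)/\phi(w)=-1$,
so this side has the periods $1$ and $1+i$. Its zeros $w\in t^\Z$ and its poles
$w\in-t^\Z$ give the divisor $[0]+[P]-[\frac12]-[\frac i2]$, which is that of
$x/y$. Since $i\phi(w)=\tan\pi z$, its derivative at $z=0$ is
$\pi\theta(i)^2=\Omega=F'(0)$, by \eqref{eq:gauss}. This proves \eqref{eq:F}.

As $N$ is odd, the product of $\phi(\zeta X)$ over the $N$-th roots of unity
$\zeta\neq1$ is the rational function $\phi(X^N)/\phi(X)$, whose value at $X=1$
is $N$. Thus \eqref{eq:F} and \eqref{eq:gauss} give
\[
\prod_{c\in C\setminus\{0\}}F(c)
=i^{N-1}N\prod_{k\geq1}\frac{\phi(t^{Nk})^2}{\phi(t^k)^2}
=i^{N-1}N\,\frac{\theta(iN)^2}{\theta(i)^2}
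=i^{N-1}\frac N2\,\rho^2.\qedhere
\]
\end{proof}

\section{Division points}

In this section $\sigma$ is a field automorphism of $\CC$ which fixes $j(iN)$.
Since $E$ is defined over $\Q$, applying $\sigma$ to coordinates gives an
automorphism of the group $E(\CC)$. Applying it to the coefficients of
$f\in\CC(x,y)$ gives a function $f^\sigma$, and
$$
f^\sigma(\sigma R)=\sigma(f(R)),\qquad
\mathrm{div}(f^\sigma)=\sigma(\mathrm{div}f),\qquad D(f^\sigma)=(Df)^\sigma.
$$

\begin{lemma}\label{lem:ua}
There exist $u\in\{\pm1,\pm i\}$ and $a\in(\Z/N\Z)^\ast$ such that $\sigma C=uC$
and $\sigma Q=uaQ$.
\end{lemma}

\begin{proof}
The preimage of $C$ in $\CC$ is $\Lambda=\frac1N\Z+i\Z$. So $E/C$ has invariant
$j(iN)$, and so does its conjugate $E/\sigma C$. The preimage of $\sigma C$ is
therefore $u\Lambda$ for some $u\in\CC^\ast$. Both lattices contain $\Z[i]$ with
index $N$. It follows that $|u|=1$ and that
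$u^{-1}\in\Lambda\cap i\Lambda=\Z[i]$, whence $u^4=1$. Finally
$\sigma(iR)=\pm i\,\sigma(R)$ for all $R\in E(\CC)$, so $\sigma$ maps the group
$iC=\langle Q\rangle$ onto $uiC=\langle uQ\rangle$.
\end{proof}

\begin{prop}\label{prop:sigma}
With $u$ and $a$ as in Lemma \ref{lem:ua}, we have
$$
f_h^\sigma(uz)=f_{ah}(z)\quad(h\in\Z/N\Z),\qquad \sigma(\rho^2)=u^{N-1}\rho^2.
$$
\end{prop}

\begin{proof}
The group automorphism $R\mapsto u^{-1}\sigma(R)$ fixes $P$, preserves $C$ and
sends $Q$ to $aQ$. By Proposition \ref{prop:f}, the function $f_{2k}^\sigma(uz)$
therefore has the same divisor as $f_{2ak}$ and equals $1$ at $akQ$, so it is
$f_{2ak}$. Next, $F^\sigma=F$ and $F(uz)=uF(z)$. Since $\sigma C=uC$, the product
in Proposition \ref{prop:rho} is multiplied by $u^{N-1}$ when we apply $\sigma$.
\end{proof}

\section{Galois action, proof of the theorem on orbits}

Let $n$ be the least common multiple of $2$ and $m$. We write
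$\chi^\sigma=\sigma\circ\chi$; this character has the same order and parity as
$\chi$. The following statement takes the place of \cite[Proposition 4.1]{Be}.

\begin{prop}\label{prop:action}
Let $\sigma$ be an automorphism of $\CC$ fixing $j(iN)$, let $u$ be as in Lemma
\ref{lem:ua}, and put $\delta=u^{N-v}\in\{\pm1\}$. Then
$$
\sigma(B_\chi)=\delta\,B_{\chi^\sigma},\qquad
\sigma(A_\chi^n)=\delta^{n/2}A_{\chi^\sigma}^n.
$$
If $N\equiv v\pmod4$, then $\delta=1$.
\end{prop}

\begin{proof}
Applying $D^\epsilon$ to the first identity of Proposition \ref{prop:sigma} and
setting $z=0$, we get
$\sigma\big((D^\epsilon f_h)(0)\big)=u^{-\epsilon}(D^\epsilon f_{ah})(0)$. Hence,
by \eqref{eq:A},
$$
\sigma(A_\chi)=\kappa\,\chi^\sigma(a)^{-1}A_{\chi^\sigma},\qquad
\kappa=u^{-\epsilon}\,\frac{\sigma(i^{-\epsilon}\rho)}{i^{-\epsilon}\rho}.
$$
The second identity and $u^4=1$ give
$\kappa^2=u^{N-1-2\epsilon}=u^{N-1+2\epsilon}=\delta$. The factor
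$\chi^\sigma(a)^{-1}$ disappears when we multiply the formulas for $\chi$ and
$\bar\chi$, and also when we take $n$-th powers.
\end{proof}

Now let $N=p$ be an odd prime and $m>1$ a divisor of $p-1$. The characters modulo
$p$ form a cyclic group. So those of order $m$ are the powers $\chi^s$,
$s\in(\Z/m\Z)^\ast$, of any one of them, and they share the same $v$. Let
$K=\Q(i)$, $\OO=\Z[ip]$ and $H_\OO=K(j(ip))$. This is the ring class field of
$\OO$; it is abelian over $K$ and unramified at the primes of $K$ not dividing
$p$ \cite[\S9.A and Theorem 11.1]{Co}. As in \cite{Be}, let $H_{M,\OO}$ be the ray
class field of $\OO$ of conductor $M=24mp^2$. We use only that it is a Galois
extension of $H_\OO$ containing $\zeta_m$.

\begin{theorem}\label{thm:orbits}
Let $\chi$ run through all characters of conductor $p$ and order $m$. The sets
\begin{enumerate}
\item[(i)] $\{B_\chi^2\}$,
\item[(ii)] $\{B_\chi\}$, if $p\equiv v\pmod4$,
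\item[(iii)] $\{A_\chi^{2n}\}$,
\item[(iv)] $\{A_\chi^n\}$, if $4\mid m$ or $p\equiv v\pmod4$,
\end{enumerate}
lie in $\Q(j(ip),\zeta_m)\subset H_{M,\OO}$. Each of them is an orbit of
$\Gal(H_{M,\OO}/H_\OO)$, except that for $4\mid m$ each of {\rm(iii)} and
{\rm(iv)} is the union of an orbit and its complex conjugate. In all cases, each
set is a complete set of conjugates over $\Q(j(ip))$.
\end{theorem}

For transitivity we need one more lemma.

\begin{lemma}\label{lem:disjoint}
If $s\equiv1\pmod4$ is prime to $m$, then some automorphism of $\CC$ fixes
$H_\OO$ pointwise and sends $\zeta_m$ to $\zeta_m^s$.
\end{lemma}

\begin{proof}
The abelian extension $H_\OO\cap\Q(\zeta_{4m})$ of $K$ is unramified outside $p$,
and also above $p$ because $p\nmid4m$. As $K$ has class number one, it equals
$K$. So the automorphism $\zeta_{4m}\mapsto\zeta_{4m}^s$, which fixes $K$,
extends to an automorphism of $H_\OO(\zeta_{4m})$ over $H_\OO$, and then to
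$\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Write $\{Y_\chi\}$ for one of the four sets. In each case Proposition
\ref{prop:action} gives
\begin{equation}\label{eq:Y}
\sigma(Y_\chi)=Y_{\chi^\sigma}\qquad\text{for all $\sigma$ fixing $j(ip)$}.
\end{equation}
So the set is stable under these $\sigma$. Moreover $Y_\chi$ is fixed by every
automorphism of $\CC$ over $\Q(j(ip),\zeta_m)$, and hence lies in this field.

By \eqref{eq:Y} and Lemma \ref{lem:disjoint}, the orbit of $Y_\chi$ over $H_\OO$
contains $Y_{\chi^s}$ for every $s\equiv1\pmod4$ prime to $m$. If $4\nmid m$,
these $s$ represent all of $(\Z/m\Z)^\ast$. If $4\mid m$, they do so up to sign,
and we conclude by noting that $Y_{\bar\chi}=\overline{Y_\chi}$, which equals
$Y_\chi$ in cases (i) and (ii). The last assertion follows because complex
conjugation fixes $j(ip)$.
\end{proof}

We recover \cite[Corollary 4.5]{Be} as well. Let $X(p,m)$ be the set of
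characters of conductor $p$ and order $m$, with $\chi$ and $\bar\chi$ identified,
and let $\mathcal N(p,m)=\prod_{\chi\in X(p,m)}B_\chi$.

\begin{coro}
The field $\Q(j(ip))$ contains $\mathcal N(p,m)^2$. It contains $\mathcal N(p,m)$
if $|X(p,m)|$ is even or $p\equiv v\pmod4$.
\end{coro}

\begin{proof}
By Proposition \ref{prop:action}, an automorphism fixing $j(ip)$ multiplies
$\mathcal N(p,m)$ by $\delta^{|X(p,m)|}$.
\end{proof}

The next result is proved in \cite[Theorem 4.7]{Be} for large $p$, from the lower
bounds recalled in the introduction. We replace those bounds by a comparison of
two of the sums
$$
T_h=\sum_{r\equiv h\ (\mathrm{mod}\ p)}r^\epsilon e^{-\pi r^2/p}.
$$

\begin{theorem}
If $l$ and $p=2l+1$ are prime, then $\theta_\chi(i)\neq0$ for every non-quadratic
character $\chi$ of conductor $p$.
\end{theorem}

\begin{proof}
Suppose that $\theta_\chi(i)=0$. By Theorem \ref{thm:orbits}(i),
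$\theta_\psi(i)=0$ for all $\psi$ of the same order as $\chi$. Since $p-1=2l$,
this covers all characters modulo $p$ with $\psi(-1)=v$, except at most one. The
orthogonality relation
$$
(p-1)\,T_h=\sum_{\psi(-1)=v}\bar\psi(h)\,\theta_\psi(i)\qquad(p\nmid h)
$$
then yields $|T_1|=|T_l|$. On the other hand, the integers $r\neq1$ congruent to
$1$ or $l$ modulo $p$ have distinct absolute values, all at least $l$. For
$r\geq l$ we have $(r^2-1)/p>(r-1)/2$, and $e^{\pi/2}>4$. Hence
$$
e^{\pi/p}\big(|T_1|-|T_l|\big)\geq1-\sum_{r\geq l}r\,e^{-\pi(r^2-1)/p}
>1-\sum_{r\geq2}r\,4^{1-r}=\frac29,
$$
a contradiction.
\end{proof}

\begin{rk}\label{rk:sharp}
The exception for $4\mid m$ in Theorem \ref{thm:orbits} is absent from
\cite[Theorem 4.2]{Be}, but it cannot be removed. Take $p=5$ and $\chi(2)=i$, so
that $m=n=4$. Every automorphism over $H_\OO$ fixes $\chi$, and hence fixes
$A_\chi^4$ by \eqref{eq:Y}. Now $\theta_\chi(i)=2(T_1+iT_2)$, where
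\begin{align*}
T_1&=e^{-\pi/5}-4e^{-16\pi/5}+\cdots=0.533\ldots,\\
T_2&=2e^{-4\pi/5}-3e^{-9\pi/5}+\cdots=0.151\ldots
\end{align*}
So $0<\arg A_\chi<\pi/8$, and neither $A_\chi^4$ nor $A_\chi^8$ is real. Each of
the sets (iii) and (iv) thus consists of two distinct fixed points.

In fact the two orbits differ whenever $4\mid m$ and $\theta_\chi(i)\neq0$.
Otherwise \eqref{eq:Y} gives $A_{\bar\chi}^{2n}=A_{\chi^s}^{2n}$ with
$s\equiv1\pmod4$, and dividing by the complex conjugate identity gives
$W(\bar\chi)^{2n}=W(\chi^s)^{2n}$. By Stickelberger's theorem
\cite[Proposition 6.13]{Wa}, the Gauss sums of distinct characters of conductor
$p$ have distinct valuations at a fixed prime above $p$. So $s\equiv-1\pmod m$,
which is impossible.
\end{rk}

\end{document}
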